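\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.0in]{geometry}
\usepackage[title]{appendix}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\Ex}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Broadcasting Correlated Gaussian Sources\\ to Within a Universal Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the transmission of correlated Gaussian sources to $M$ receivers on a bandwidth-matched Gaussian broadcast channel, where each receiver wants its own linear functions of the sources under mean squared error. The whole achievable distortion region is determined to within a constant factor, which does not depend on the number of receivers, the number of sources, their covariance, or the noise powers. Every point of the cut-set outer bound at power $P$ is shown to be achievable at power $P'$ once the distortions are multiplied by $1+16P/P'$, and the constant $16$ cannot be replaced by any number below $1$. The excess distortion is bounded in total over all source dimensions, and not merely in each of them. We then prove a new outer bound, stating that every code is dominated by a multiple-antenna uncoded scheme of the same power. It leads to a constant-factor characterization of the signal-to-distortion ratios, which remains informative at arbitrarily low signal-to-noise ratio. The main tool is a nonlinear analog code whose decoder is a Gaussian random field. It refines the source through any number of layers, and its loss does not accumulate from layer to layer.
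\end{abstract}

\section{Introduction}

Two classical schemes are available for broadcasting Gaussian sources on a Gaussian channel. If all the receivers want the same scalar source, uncoded transmission is optimal \cite{Goblick}. If they want independent sources, quantization followed by superposition coding is optimal, by the converse argument of Bergmans \cite{Bergmans}. Each scheme can lose an unbounded factor in the situation that favors the other, and general correlated sources contain both situations at once.

For two receivers with scalar demands the problem is solved: the uncoded scheme is optimal below a signal-to-noise ratio (SNR) threshold \cite{BLT}, and a hybrid digital-analog scheme gives the rest of the region \cite{TDSbiv}. The solution extends to a vector demand at the strong receiver \cite{SCT}. For $M$ receivers, Tian, Chen, Diggavi and Shamai \cite{TCDS} derived an outer bound, together with matching conditions under which an uncoded scheme meets it. These conditions identify particular boundary points on particular channels. An approximation of an entire region was given in \cite{TDSapp} for the case of one common source, where separation is within a factor $M$ of optimal for any bandwidth ratio. This leaves two questions for general correlated sources:
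\begin{itemize}
\item Can the entire distortion region be described by a convex program, with an accuracy that does not deteriorate as sources and receivers are added?
\item Is there one family of codes that attains this accuracy for every source and channel, whether matched or not?
\end{itemize}

We answer both questions affirmatively. The obstacle is that the losses of layered digital schemes add up. A layer can be decoded only when the layers below it leave a margin, and this margin is lost to every stronger receiver. An uncoded scheme needs no margin, but it refines only one source direction per channel use. The code constructed here refines arbitrarily many directions in turn without decoding any layer. A receiver obtains each layer with an error which decays exponentially in the gap between its capacity and the rate spent before that layer. The main consequences are the following.
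\begin{itemize}
\item In the broadcast problem of \cite{TCDS}, the cut-set bound is achievable within a factor $17$ in every distortion, {\em i.e.,} within $2.05$ bits. It is also achievable within a factor $1+\epsilon$ when the power is multiplied by $16/\epsilon$, and the order $1/\epsilon$ is best possible. The same holds for covariance distortion constraints.
\item Every code is dominated, at all the receivers simultaneously, by an uncoded scheme that has several parallel channels but the same total power. With this condition added, the outer bound determines the signal-to-distortion ratios within a universal factor at all SNRs.
\end{itemize}
These characterizations are approximate. The exact region for $M\geq 3$ is not obtained, and the constants have not been optimized.

Several ingredients come from earlier work. Gaussian random fields have been analyzed as encoders in \cite{Fyodorov,Bereyhi}. Here the field is the decoder, and it acts as a random version of Shannon's space-filling curve \cite{Shannon}. The encoder follows the soft-covering and likelihood-encoder approach \cite{Wyner,SCP}, combined with Talagrand's inequality \cite{Talagrand}, and the covering estimate is an annealed form of the Franz--Parisi calculation \cite{FP}. The new outer bound combines a Naimark dilation with the argument of Bergmans, and it belongs to the line of auxiliary-source converses in \cite{Ozarow,RFZ,TDSapp,SCT,TCDS}.

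The transpose of $A$ is written $A^t$, the positive semidefinite order is $\succeq$, and $|\cdot|$ is the Euclidean or Frobenius norm. A block of $n$ source vectors is regarded as a matrix with columns $S[1],\ldots,S[n]$. Logarithms are natural.

\section{The Distortion Region on a Gaussian Broadcast Channel}
\label{sec:dist}

Let the source vectors $S[i]\in\mathbb{R}^d$ be independent and identically distributed (i.i.d.) zero-mean Gaussian. After a linear change of coordinates, their covariance is the identity $I$. The channel is
\begin{align}
Y_m[i]=X[i]+Z_m[i],\quad m=1,\ldots,M,\quad i=1,\ldots,n,
\end{align}
where the noises are white Gaussian with variances $N_1\geq\ldots\geq N_M>0$, independent of the source. The encoder maps the source block to $X\in\mathbb{R}^n$, and its power is $\Ex|X|^2/n$. Receiver $m$ forms an estimate $\hat S_m$ from $Y_m$, with error covariance $\frac1n\Ex(S-\hat S_m)(S-\hat S_m)^t$.

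A tuple $(\Sigma_1,\ldots,\Sigma_M)$ is \emph{achievable with power $P$} if for every $\delta>0$ some code has power at most $P+\delta$ and error covariances at most $\Sigma_m+\delta I$. A receiver interested in $h_m^tS$ then has distortion $D_m=h_m^t\Sigma_mh_m$. The problem in \cite{TCDS} is the case where $d=M$ and the $h_m^t$ are the rows of a square root of the original source covariance. We may use randomness shared by all the terminals: conditioning on it gives deterministic codes, and by Carath\'eodory's theorem a concatenation of finitely many of them approaches the average performance.

Let $\mathcal{C}(P)$ be the convex set of tuples satisfying the cut-set conditions
\begin{align}
I\succeq\Sigma_1\succeq\ldots\succeq\Sigma_M\succ0,\qquad
\det\Sigma_m\geq u_m\triangleq\frac{N_m}{N_m+P},\quad m=1,\ldots,M. \label{eqn:cutset}
\end{align}

\begin{theorem}
\label{thm:dist}
Every tuple achievable with power $P$ is bounded below by a tuple in $\mathcal{C}(P)$. Conversely, for any $(\Sigma_1,\ldots,\Sigma_M)\in\mathcal{C}(P)$ and any $P'>0$, a tuple $(\Sigma_1+E_1,\ldots,\Sigma_M+E_M)$ is achievable with power $P'$, where
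\begin{align}
0\preceq E_m\preceq\frac{16P}{P'+N_m}\,\Sigma_m,\qquad
\tr(\Sigma_m^{-1}E_m)\leq\frac{24P}{P'+N_m}. \label{eqn:main}
\end{align}
\end{theorem}

Taking $P'=P$ gives the factor $17$, and taking $P'=16P/\epsilon$ gives the factor $1+\epsilon$. The trace bound shows that the loss is not paid separately in each dimension. For example, at $P'=P$, a receiver whose distortion is the sum of $r$ uncorrelated errors of equal variance loses a factor of at most $1+24/r$.

The first assertion of the theorem is standard. Conditional mean decoders minimize the error covariances, which are then ordered because the channel is stochastically degraded. Moreover $-\frac n2\log\det\Sigma_m\leq I(S;Y_m)\leq\frac n2\log(1+P/N_m)$, and the limit $\delta\to0$ is taken by compactness.

The second assertion is proved in two parts. The code is constructed in Section \ref{sec:soft}, and its layers are chosen in Section \ref{sec:layers}. Two estimates are deferred to the appendices. Section \ref{sec:example} shows that the dependence on $P/P'$ is of the correct order.

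\subsection{Soft Successive Refinement}
\label{sec:soft}

A \emph{refinement chain} is a sequence $I=B_0\succeq B_1\succeq\ldots\succeq B_r=R\succ0$ whose steps $B_\ell-B_{\ell+1}=b_\ell b_\ell^t$ have rank at most one. Write $p_\ell=\det B_\ell$, and define for $-1\leq q\leq 1$
\begin{align}
\varphi_p(q)\triangleq\frac{1-q^4}{1-(1-p)q^4},\qquad
F(q)\triangleq R+\sum_{\ell=0}^{r-1}\varphi_{p_\ell}(q)\,b_\ell b_\ell^t. \label{eqn:F}
\end{align}

\begin{prop}
\label{prop:soft}
For any refinement chain, the tuple $(F(\eta_1),\ldots,F(\eta_M))$ is achievable with power $P'$, where $\eta_m=P'/(P'+N_m)$.
\end{prop}

The denominator of $\varphi_p$ is at least $p$, and thus
\begin{align}
\varphi_p(\eta)\leq\min\{1,\,4(1-\eta)/p\}. \label{eqn:phibound}
\end{align}
Here $-\frac12\log(1-\eta)$ is the capacity of the receiver, and $-\frac12\log p_\ell$ is the rate spent before step $\ell$. The factor $4$ corresponds to one bit, regardless of the number of steps.

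\begin{proof}
The expansion
\begin{align}
\varphi_p(q)=\sum_{j\geq1}p(1-p)^{j-1}(1-q^{4j}) \label{eqn:series}
\end{align}
gives $F(q)=R+\sum_k(1-q^k)\Gamma_k$, where $k$ ranges over the positive multiples of $4$. The matrices $\Gamma_k\succeq0$ decay geometrically, and $R+\sum_k\Gamma_k=I$.

For a unit vector $v\in\mathbb{R}^n$, let $G_k(v)$ be the $d\times n$ matrix whose $i$-th column is $\Gamma_k^{1/2}g_{k,i}v^{\otimes k}$. The $g_{k,i}$ are independent $d\times n^k$ matrices of standard Gaussians, known to all the terminals. The columns are i.i.d. Gaussian fields on the sphere, with
\begin{align}
\Ex\,G_k(v)[i]\,G_k(v')[i]^t=\langle v,v'\rangle^k\,\Gamma_k. \label{eqn:kernel}
\end{align}
The sum $G(v)=\sum_kG_k(v)$ converges almost surely for almost every $v$.

Consider first an auxiliary source. Let $V$ be uniform on the unit sphere, and let $W$ have i.i.d. $\mathcal{N}(0,R)$ columns, where $V$, $W$ and the fields are independent. Put
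\begin{align}
\tilde S=G(V)+W. \label{eqn:model}
\end{align}
Let $Q$ be the law of $\tilde S$ given the fields, and let $\gamma$ be the law of the true source block. The following lemma is proved in Appendices \ref{app:cover} and \ref{app:potential}.

\begin{lemma}
\label{lem:cover}
For any fixed refinement chain, $\Ex D(Q\|\gamma)=O(\sqrt n)$.
\end{lemma}

Talagrand's inequality \cite{Talagrand} states that any law $Q$ can be coupled with the standard Gaussian law $\gamma$ so that the mean squared distance is at most $2D(Q\|\gamma)$. The coupling can be taken to be the coordinatewise monotone rearrangement, which depends measurably on the fields.

Given the fields and $S$, the encoder draws $\tilde S$ from this coupling. It then draws $V$ from its conditional law given $\tilde S$ and the fields in (\ref{eqn:model}), and sends $X=\sqrt{nP'}\,V$. The fields, $V$ and $\tilde S$ have exactly the joint law specified in (\ref{eqn:model}). In particular $V$ is independent of the fields, and $\Ex|S-\tilde S|^2=o(n)$ by Lemma \ref{lem:cover}.

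Receiver $m$ outputs
\begin{align}
\hat S_m=\sum_k\eta_m^{k/2}\,G_k(Y_m/|Y_m|). \label{eqn:decoder}
\end{align}
Condition on $(V,Z_m)$, and let $\rho=\langle V,Y_m\rangle/|Y_m|$. By (\ref{eqn:kernel}), each column of $\tilde S-\hat S_m$ has covariance
\begin{align*}
R+\sum_k\big(1-2\eta_m^{k/2}\rho^k+\eta_m^k\big)\Gamma_k .
\end{align*}
Since $\rho\to\sqrt{\eta_m}$ in probability, the expectation of this matrix tends to $F(\eta_m)$. Replacing $\tilde S$ by $S$ changes the error covariance by $o(1)$.
\end{proof}

\subsection{Choosing the Layers}
\label{sec:layers}

Fix a tuple in $\mathcal{C}(P)$, and join $I,\Sigma_1,\ldots,\Sigma_M,0$ by line segments, omitting repeated vertices. The determinant decreases strictly along this path, and we use it as the parameter. This gives a continuous increasing family $\Sigma(u)$, $0<u\leq1$, with
\begin{align*}
\Sigma(1)=I,\qquad \det\Sigma(u)=u,\qquad \Sigma(u_m)\preceq\Sigma_m .
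\end{align*}
For $u\leq t$, the eigenvalues of $\Sigma(u)^{-1}\Sigma(t)$ are at least $1$ and have product $t/u$. Denote the largest by $\lambda(u,t)$. It follows that
\begin{align}
\frac{\Sigma(t)}{t}\preceq\frac{\Sigma(u)}{u},\qquad
\tr\big[\Sigma(u)^{-1}(\Sigma(t)-\Sigma(u))\big]\leq\frac tu-1. \label{eqn:slope}
\end{align}

Cutting the path into layers of equal rate would not give a constant. If a single direction is refined over many such layers, their residual errors in (\ref{eqn:phibound}) are all of the same size, and they add up. We therefore close a layer only when half a bit has been spent outside its dominant direction.

Set $t_0=1$. Given $t_j>u_M$, let $t_{j+1}$ be the largest $t\in[u_M,t_j)$ such that $\lambda(t,t_j)=t_j/(2t)$, and let $t_{j+1}=u_M$ if there is no such $t$. Equality forces $t_{j+1}\leq t_j/2$, so the procedure ends at some $t_L=u_M$. The function $t\lambda(t,t_j)/t_j$ is continuous and equals $1$ at $t=t_j$. Thus
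\begin{align}
\lambda(t_{j+1},t_j)\geq\frac{t_j}{2t_{j+1}},\quad\mbox{with equality for } j<L-1. \label{eqn:stop}
\end{align}

Let $\Delta_j=\Sigma(t_j)-\Sigma(t_{j+1})$. Choose coordinates in which $\Sigma(t_{j+1})$ is the identity and $\Sigma(t_j)$ is diagonal. Lower the diagonal entries to $1$ one at a time, with the largest entry last. This splits $\Delta_j$ into rank-one steps, and by (\ref{eqn:stop}) the determinant, in the original coordinates, is at least $t_j/2$ before each of them. Doing so for $j=0,\ldots,L-1$ produces a refinement chain that ends at $R=\Sigma(u_M)$.

Consider a receiver with noise variance $N=N_m$. Write $u=u_m$ and $u'=1-\eta_m$, and choose $j$ such that $t_{j+1}\leq u\leq t_j$. By (\ref{eqn:phibound}), layer $i$ contributes at most $\min\{1,8u'/t_i\}\Delta_i$ to $F(\eta_m)$. Split $\Delta_j$ at $\Sigma(u)$. Using the bound $1$ on the part of the path below $u$, and the other bound on the part above $u$, we get
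\begin{align}
F(\eta_m)\preceq\Sigma(u)+\frac{8u'}{u}A,\qquad
A\triangleq\sum_{i<j}\frac{u}{t_i}\Delta_i+\frac{u}{t_j}\big(\Sigma(t_j)-\Sigma(u)\big). \label{eqn:A}
\end{align}

\begin{lemma}
\label{lem:tail}
The matrix $A$ satisfies
\begin{align*}
0\preceq A\preceq I-\Sigma(u),\qquad A\preceq2(1-u)\Sigma(u),\qquad \tr[\Sigma(u)^{-1}A]\leq3(1-u).
\end{align*}
\end{lemma}

\begin{proof}
The first claim holds because the weights $u/t_i$ are at most $1$. The equalities in (\ref{eqn:stop}), followed by (\ref{eqn:slope}), give
\begin{align}
\frac{\Sigma(t_i)}{t_i}\preceq2^{i-j}\,\frac{\Sigma(u)}{u}\quad\mbox{for }i\leq j,
\qquad u\leq t_j\leq2^{-j}. \label{eqn:decay}
\end{align}
Since $\Delta_i\preceq\Sigma(t_i)$, it follows that
\begin{align*}
A\preceq\Big[(1-2^{-j})+\Big(1-\frac u{t_j}\Big)\Big]\Sigma(u)\preceq2(1-u)\Sigma(u).
\end{align*}
For $i<j$, apply (\ref{eqn:decay}) at the index $i+1$, and then (\ref{eqn:slope}), to obtain
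\begin{align*}
\frac u{t_i}\tr[\Sigma(u)^{-1}\Delta_i]
\leq2^{i+1-j}\,\frac{t_{i+1}}{t_i}\tr[\Sigma(t_{i+1})^{-1}\Delta_i]\leq2^{i+1-j}.
\end{align*}
These bounds sum to $2(1-2^{-j})\leq2(1-u)$. By (\ref{eqn:slope}), the last term of $A$ contributes at most $1-u/t_j\leq1-u$.
\end{proof}

Now let $E_m=(8u'/u)A$. We have $8u'(1-u)/u=8P/(P'+N)$ and $\Sigma(u)\preceq\Sigma_m$, so Lemma \ref{lem:tail} yields (\ref{eqn:main}). Together with Proposition \ref{prop:soft} and (\ref{eqn:A}), this proves Theorem \ref{thm:dist}.

\textbf{Remark:} The matrices along the path need not commute. The dominant direction of one layer is never compared with that of the next, and this is why $d$ does not enter the constants.

\subsection{An Example: Independent Components}
\label{sec:example}

Let $d=M$, $P=1$ and $N_m=\kappa^{-m}$, where $\kappa>1+\epsilon$, and let receiver $m$ want the $m$-th component. Let $\Sigma_m$ be diagonal, with its first $m$ entries equal to $1/\kappa$ and the others equal to $1$. This tuple lies in $\mathcal{C}(1)$, and it has $D_m=1/\kappa$.

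For independent unit-variance components, the outer bound in \cite[Proposition 1]{TCDS}, with zero auxiliary noise, says that distortions achievable with power $P'$ satisfy
\begin{align*}
\sum_{m=1}^M\frac{N_m-N_{m+1}}{D_1D_2\cdots D_m}\leq P'+N_1,\qquad N_{M+1}\triangleq0.
\end{align*}
Substituting $D_m=(1+\epsilon)/\kappa$ and summing by parts gives
\begin{align*}
P'\geq\Big(\frac1{1+\epsilon}-\frac1\kappa\Big)\sum_{m=0}^{M-1}(1+\epsilon)^{-m}.
\end{align*}
The right hand side tends to $1/\epsilon$ as $\kappa,M\to\infty$. Thus the best constant $c$ for which $\mathcal{C}(P)$ is always achievable within the factor $1+cP/P'$ lies between $1$ and $16$.

\section{Signal-to-Distortion Ratios at All SNRs}
\label{sec:sdr}

A constant factor in distortion says little about a receiver whose distortion is close to the source variance. A finer measure is the signal-to-distortion matrix $J_m\triangleq\Sigma_m^{-1}-I$, which equals the SNR for a scalar source sent uncoded. We call $(J_1,\ldots,J_M)$ achievable when the error covariances $(I+J_m)^{-1}$ are achievable.

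Let $\mathcal{O}(P)$ be the set of tuples such that
\begin{align}
&0\preceq J_1\preceq\ldots\preceq J_M,\qquad \det(I+J_m)\leq1+P/N_m\quad\mbox{for all }m, \label{eqn:cutsetJ}\\
&N_mJ_m\preceq C\quad\mbox{for all }m,\mbox{ for some matrix $C$ with }\tr C\leq P. \label{eqn:linear}
\end{align}
Condition (\ref{eqn:cutsetJ}) restates (\ref{eqn:cutset}). Both conditions are convex in $(\Sigma_1,\ldots,\Sigma_M,C)$.

\begin{theorem}
\label{thm:sdr}
Every tuple of signal-to-distortion matrices achievable with power $P$ is bounded above by a tuple in $\mathcal{O}(P)$. Conversely, if $(J_1,\ldots,J_M)\in\mathcal{O}(P)$, then
\begin{enumerate}
\item $(1-\epsilon)(J_1,\ldots,J_M)$ is achievable with power $112P/\epsilon$, for any $0<\epsilon<1$;
\item $\frac1{448}(J_1,\ldots,J_M)$ is achievable with power $P$.
\end{enumerate}
\end{theorem}

The same factors apply to the scalar ratios $|h_m|^2/D_m-1$, because $|h|^2/h^t(I+\theta J)^{-1}h-1$ is concave in $\theta$ and vanishes at $\theta=0$. The outer bound is proved in Section \ref{sec:outer}, and achievability in Section \ref{sec:inner}.

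\subsection{An Outer Bound from Uncoded Schemes}
\label{sec:outer}

If $C^{1/2}S[i]$ were sent uncoded on $d$ parallel copies of the channel, the total power would be $\tr C$, and receiver $m$ would obtain the signal-to-distortion matrix $C/N_m$. Condition (\ref{eqn:linear}) says that a single scheme of this kind dominates the given code at all the receivers.

\begin{prop}
\label{prop:linear}
The signal-to-distortion matrices of any code with power $P$ and conditional mean decoders satisfy (\ref{eqn:linear}).
\end{prop}

The proof, given in Appendix \ref{app:linear}, embeds the source in a larger white source in which the relevant directions become independent, and then reveals these directions one at a time. Together with (\ref{eqn:cutset}) and compactness, it gives the first assertion of Theorem \ref{thm:sdr}.

\subsection{The Forward Scheme}
\label{sec:inner}

The code of Section \ref{sec:soft} has no linear component, and it is inefficient at low SNR. We add one in the form of a quantization codeword sent directly, as in \cite{LT}. Weak receivers treat this codeword as an analog signal, while strong receivers decode and remove it.

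Normalize $P=1$, and enlarge $C$ so that $\tr C=1$. Set
\begin{align*}
P'=56/\epsilon-4,\qquad P_0=P'+8,\qquad\mbox{so that}\quad P_0+P'=112/\epsilon .
\end{align*}
Choose unit eigenvectors $a_1,\ldots,a_n$ of $C$ with $\frac1n\sum_ia_ia_i^t\to C$. The variables $\xi[i]=a_i^tS[i]$ are i.i.d. standard Gaussian. Draw $\lceil2^{n/2}\rceil$ independent uniform unit vectors, and let $U$ be the one having the largest inner product with $\xi$. For fixed $0<c<1$, a uniform unit vector has inner product at least $c$ with a given unit vector with probability
\begin{align}
(1-c^2)^{n/2+o(n)}. \label{eqn:cap}
\end{align}
Hence $\langle\xi,U\rangle/\sqrt n\to1/\sqrt2$, in probability and in mean.

Let $V$ be produced by the encoder of Section \ref{sec:dist} for the tuple $\Sigma_m=(I+J_m)^{-1}$. Let $O$ be an independent uniformly random orthogonal matrix, known to all the terminals. The channel input is
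\begin{align*}
X=\sqrt{nP_0}\,U+\sqrt{nP'}\,OV .
\end{align*}
The vector $OV$ is uniform on the sphere, and independent of the source and the codebook. The power is therefore $P_0+P'$.

\emph{Receivers with $N=N_m>4$.} By symmetry among the coordinates, $\Ex Y_m[i]^2=P_0+P'+N$ and $\Ex S[i]Y_m[i]=(\sqrt{P_0/2}+o(1))a_i$. Linear estimation thus gives the limiting error covariance
\begin{align*}
I-\frac{P_0}{2(P_0+P'+N)}C\preceq I-\frac CN\preceq I-J_m\preceq(I+J_m)^{-1}.
\end{align*}
The first inequality holds because $P_0N/(2(P_0+P'+N))$ increases with $N$, and equals $(P'+8)/(P'+6)$ at $N=4$.

\emph{Receivers with $N=N_m\leq4$.} Here $\langle Y_m,U\rangle/|Y_m|$ converges in probability to $\sqrt{P_0/(P_0+P'+N)}$, which exceeds $1/\sqrt2$. Given $\xi$, $U$ and $Y_m$, the other codewords are uniform on $\{w:\langle\xi,w\rangle\leq\langle\xi,U\rangle\}$. This set has measure at least $1/2$ with probability tending to one. By (\ref{eqn:cap}) and the union bound, maximum correlation decoding recovers $U$ with vanishing error probability.

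The receiver subtracts the codeword, applies $O^t$, computes (\ref{eqn:decoder}), and projects the result onto the ball of radius $\sqrt{2dn}$. If the true codeword is subtracted, (\ref{eqn:decoder}) has i.i.d. Gaussian columns with covariance at most $I$, so the projection changes it by $o(n)$ in mean square. After projection, decoding errors also contribute only $o(n)$. The limiting error covariance is thus $F(\eta_m)$.

Write $\Sigma=\Sigma(u)$ with $u=u_m$, and $\|x\|_A=(x^tAx)^{1/2}$. The first two bounds in Lemma \ref{lem:tail} and the Cauchy--Schwarz inequality give
\begin{align*}
\|x\|_A&\leq\|\Sigma x\|_A+\|(I-\Sigma)x\|_A\\
&\leq\sqrt{x^t\Sigma^2(I-\Sigma)x}+\sqrt{2(1-u)\,x^t\Sigma(I-\Sigma)^2x}
\leq\sqrt{(3-2u)\,x^t\Sigma(I-\Sigma)x}.
\end{align*}
Moreover,
\begin{align*}
\frac{8u'}{u}(3-2u)=\frac{8(N+3)}{N+P'}\leq\frac{56}{4+P'}=\epsilon .
\end{align*}
It now follows from (\ref{eqn:A}) that
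\begin{align*}
F(\eta_m)\preceq\Sigma+\epsilon\Sigma(I-\Sigma)
\preceq\big[(1-\epsilon)\Sigma^{-1}+\epsilon I\big]^{-1}
\preceq\big[I+(1-\epsilon)J_m\big]^{-1},
\end{align*}
where the last step uses $\Sigma\preceq(I+J_m)^{-1}$. This proves item 1.

For $0<\theta\leq1$ we have $\det(I+\theta J)-1\leq\theta[\det(I+J)-1]$, because the left hand side is a polynomial in $\theta$ with non-negative coefficients and no constant term. Hence $\theta\,\mathcal{O}(P)\subseteq\mathcal{O}(\theta P)$. Item 2 follows from item 1 with $\theta=1/224$ and $\epsilon=1/2$.

\subsection{Two Consequences at Low SNR}

Uncoded transmission is nearly optimal at low SNR without any matching condition. Given an arbitrary code, take $C$ from Proposition \ref{prop:linear}, enlarged to have trace $P$. Send $X[i]=\sqrt P\,a_i^tS[i]$, with unit vectors such that $\frac1n\sum_ia_ia_i^t\to C/P$. The error covariances tend to $I-C/(P+N_m)$, so the signal-to-distortion matrices are at least $J_m/(1+P/N_m)$. One time-shared uncoded scheme is therefore within the factor $1+P/N_m$ of the given code, at every receiver simultaneously.

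Condition (\ref{eqn:linear}) cannot be omitted from Theorem \ref{thm:sdr}. Let $d=M$, $P=1$, $N_m=2^{M-m}$, and
\begin{align*}
J_m=\tfrac14\diag(1/N_1,\ldots,1/N_m,0,\ldots,0).
\end{align*}
Then $\det(I+J_m)\leq e^{1/(2N_m)}\leq1+1/N_m$, so (\ref{eqn:cutsetJ}) holds. However, if $\theta(J_1,\ldots,J_M)$ is achievable, then (\ref{eqn:linear}) forces every diagonal entry of $C$ to be at least $\theta/4$, and thus $\theta\leq4/M$.

\section{Conclusion}

The distortion region for broadcasting correlated Gaussian sources with matched bandwidth agrees, up to a universal constant, with an explicit convex region. One family of nonlinear analog codes attains this accuracy for all sources and channels, and one additional layer extends the guarantee to signal-to-distortion ratios at every SNR. The best constant in Theorem \ref{thm:dist} remains to be found. It is also open whether the minimum power can be approximated within a universal factor when no loss in distortion is allowed. The example in Section \ref{sec:example} satisfies (\ref{eqn:linear}) with $C=(\kappa-1)\diag(N_1,\ldots,N_M)$, so such a result would need a stronger outer bound than $\mathcal{O}(P)$.

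\begin{appendices}

\section{Proof of Lemma \ref{lem:cover}}
\label{app:cover}

Define the even function
\begin{align}
f(q)\triangleq-\log\det F(q^2)+2\tr\big[F(q^2)^{-1}\big(F(q^2)-F(q)\big)\big]. \label{eqn:f}
\end{align}
It is bounded above by $f^*=2d-\log\det R$. We show in Appendix \ref{app:potential} that
\begin{align}
f(q)\leq-\log(1-q^2),\qquad -1<q<1. \label{eqn:potential}
\end{align}

Let $\psi_B$ be the density of a $d\times n$ matrix with i.i.d. $\mathcal{N}(0,B)$ columns, and let $dv$ be the uniform probability measure on the sphere. Then
\begin{align}
\Ex D(Q\|\gamma)=\Ex\log\int\frac{\psi_R(\tilde S-G(v))}{\psi_I(\tilde S)}\,dv. \label{eqn:KL}
\end{align}
Let $\mathcal{F}$ be the $\sigma$-field generated by $V$, $W$ and all the individual values $G_k(V)$. It determines $\tilde S$. Fix $v$ and put $q=\langle v,V\rangle$. By (\ref{eqn:kernel}), given $\mathcal{F}$, the matrix $G(v)$ is Gaussian with mean $\sum_kq^kG_k(V)$. Its columns are conditionally independent, with covariance $\sum_k(1-q^{2k})\Gamma_k=F(q^2)-R$. Hence
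\begin{align}
\Ex\big[\psi_R(\tilde S-G(v))\,\big|\,\mathcal{F}\big]=\psi_{F(q^2)}(\zeta_q),\qquad
\zeta_q\triangleq W+\sum_k(1-q^k)G_k(V). \label{eqn:annealed}
\end{align}

For each fixed $q$, we have $\frac1n\Ex\zeta_q\zeta_q^t=R+\sum_k(1-q^k)^2\Gamma_k=2F(q)-F(q^2)$. To control the fluctuations uniformly in $q$, write $H_0=W$, $\Gamma_0=R$ and $H_k=G_k(V)$, and define
\begin{align*}
\Xi\triangleq\Big|\frac{|\tilde S|^2}n-d\Big|+\frac{|R^{-1}|}{n}\sum_{k,l}\big|H_kH_l^t-\Ex H_kH_l^t\big|,
\end{align*}
where the sum includes the index $0$. The $H_k$ are independent Gaussian matrices with i.i.d. columns. The $(k,l)$ summand therefore has second moment at most $2n\tr\Gamma_k\tr\Gamma_l$. Since $\sum_k\sqrt{\tr\Gamma_k}<\infty$, we get $\Ex\Xi=O(n^{-1/2})$.

The coefficients of the $H_k$ in $\zeta_q$ lie in $[0,1]$, and $F(q^2)^{-1}\preceq R^{-1}$. Thus, for all $q$ simultaneously,
\begin{align*}
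\frac2n\log\frac{\psi_{F(q^2)}(\zeta_q)}{\psi_I(\tilde S)}
=-\log\det F(q^2)-\frac1n\tr\big[F(q^2)^{-1}\zeta_q\zeta_q^t\big]+\frac{|\tilde S|^2}n
\leq f(q)+\Xi .
\end{align*}
Under $dv$, the inner product $q$ has density $c_n(1-q^2)^{(n-3)/2}$, where $c_n\leq\sqrt n$. Apply Jensen's inequality to (\ref{eqn:KL}) conditionally on $\mathcal{F}$, and then use (\ref{eqn:annealed}) and (\ref{eqn:potential}). For $n\geq3$ this gives
\begin{align*}
\Ex D(Q\|\gamma)&\leq\frac n2\Ex\Xi+\log\int_{-1}^1c_n\,e^{3f(q)/2}\big[(1-q^2)e^{f(q)}\big]^{(n-3)/2}dq\\
&\leq\frac n2\Ex\Xi+\log(2\sqrt n)+\frac32f^*=O(\sqrt n).
\end{align*}

\section{Proof of (\ref{eqn:potential})}
\label{app:potential}

Fix $q$, and put $w_\ell=\varphi_{p_\ell}(q)$ and $x_\ell=\varphi_{p_\ell}(q^2)$. The series (\ref{eqn:series}) shows that
\begin{align}
0\leq w_\ell\leq x_\ell\leq\min\{1,2w_\ell\}. \label{eqn:xw}
\end{align}
Let $K_\ell=R+\sum_{i\geq\ell}x_ib_ib_i^t$, so that $K_0=F(q^2)$, $K_r=R$ and $K_\ell\preceq B_\ell$. By the rank-one determinant formula,
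\begin{align*}
z_\ell\triangleq b_\ell^tK_{\ell+1}^{-1}b_\ell\ \geq\ \bar z_\ell\triangleq b_\ell^tB_{\ell+1}^{-1}b_\ell=\frac{p_\ell}{p_{\ell+1}}-1 .
\end{align*}
The same formula and the Sherman--Morrison identity give
\begin{align*}
\det K_0=p_r\prod_\ell(1+x_\ell z_\ell),\qquad
b_\ell^tK_0^{-1}b_\ell\leq b_\ell^tK_\ell^{-1}b_\ell=\frac{z_\ell}{1+x_\ell z_\ell}.
\end{align*}
Substituting into (\ref{eqn:f}), we obtain
\begin{align*}
f(q)\leq-\log p_r+\sum_\ell\Big[-\log(1+x_\ell z_\ell)+\frac{2(x_\ell-w_\ell)z_\ell}{1+x_\ell z_\ell}\Big].
\end{align*}
Each summand is non-increasing in $z_\ell$, because $2(x_\ell-w_\ell)\leq x_\ell$ by (\ref{eqn:xw}). We may therefore replace $z_\ell$ by $\bar z_\ell$. Using also
\begin{align*}
\frac{(x-w)z}{1+xz}=1-\frac{1+wz}{1+xz}\leq\log\frac{1+xz}{1+wz},
\end{align*}
we arrive at
\begin{align}
f(q)\leq-\log p_r+\sum_\ell\big[\log(1+x_\ell\bar z_\ell)-2\log(1+w_\ell\bar z_\ell)\big]. \label{eqn:sum}
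\end{align}

The function $\varphi_p$ was chosen to make this sum telescope. Indeed,
\begin{align*}
1+w_\ell\bar z_\ell=\frac{p_\ell}{p_{\ell+1}}\cdot\frac{1-(1-p_{\ell+1})q^4}{1-(1-p_\ell)q^4}.
\end{align*}
With $p_0=1$ and $\alpha=1-p_r$, the product of these terms is $(1-\alpha q^4)/p_r$. Likewise $\prod_\ell(1+x_\ell\bar z_\ell)=(1-\alpha q^8)/p_r$. Thus (\ref{eqn:sum}) gives
\begin{align*}
e^{f(q)}\leq\frac{1-\alpha q^8}{(1-\alpha q^4)^2}\leq\frac{1+q^4}{1-q^4}\leq\frac1{1-q^2},
\end{align*}
where the second inequality holds because the ratio is increasing in $\alpha\in[0,1]$.

\section{Proof of Proposition \ref{prop:linear}}
\label{app:linear}

The program $\min\{\tr C: C\succeq N_mJ_m\mbox{ for all }m\}$ is strictly feasible. By semidefinite programming duality, it suffices to prove that $\sum_mN_m\tr(\Lambda_mJ_m)\leq P$ whenever $\Lambda_m\succeq0$ and $\sum_m\Lambda_m=I$.

Split the $\Lambda_m$ into rank-one terms $\phi_\ell\phi_\ell^t$, $\ell=1,\ldots,s$. Let term $\ell$ belong to receiver $m(\ell)$, and order the terms so that $m(1)\leq\ldots\leq m(s)$. The claim becomes
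\begin{align}
\sum_{\ell=1}^sN_{m(\ell)}\,\phi_\ell^tJ_{m(\ell)}\phi_\ell\leq P. \label{eqn:dual}
\end{align}
The matrix $\Phi=(\phi_1,\ldots,\phi_s)$ satisfies $\Phi\Phi^t=I$, so $\Phi^t\Phi$ is a projection. Define
\begin{align*}
T=\Phi^tS+(I-\Phi^t\Phi)T',
\end{align*}
where $T'$ is an $s\times n$ standard Gaussian matrix independent of everything else. The rows $T_1,\ldots,T_s$ are independent standard Gaussian vectors, and $S=\Phi T$. The estimate $\Phi^t\hat S_m$ of $T$ has error covariance
\begin{align}
\Phi^t\Sigma_m\Phi+I-\Phi^t\Phi=(I+\Phi^tJ_m\Phi)^{-1}. \label{eqn:Terror}
\end{align}

Define $\pi_{\ell,m}$ by
\begin{align*}
h(Y_m|T_1,\ldots,T_\ell)=\frac n2\log2\pi e(N_m+\pi_{\ell,m}).
\end{align*}
Then $\pi_{0,m}\leq P$ and $\pi_{s,m}=0$. For $m\leq m'$, we may regard $Y_m$ as $Y_{m'}$ plus independent Gaussian noise of variance $N_m-N_{m'}$. The conditional entropy power inequality \cite{Bergmans} then gives
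\begin{align}
\pi_{\ell,m}\geq\pi_{\ell,m'},\qquad m\leq m'. \label{eqn:epi}
\end{align}

Fix $\ell$, and put $m=m(\ell)$ and $N=N_m$. Write the principal submatrix of $\Phi^tJ_m\Phi$ on the indices $\ell,\ldots,s$ as
\begin{align*}
\begin{pmatrix}a&c^t\\ c&B\end{pmatrix}\succeq0,\qquad a=\phi_\ell^tJ_m\phi_\ell,
\end{align*}
and let $\beta=\det(I+B)$, with $\beta=1$ if $\ell=s$.

A receiver that is given some rows of $T$ knows its errors in those rows, and can regress the other errors on them. The remaining error covariance is a Schur complement of (\ref{eqn:Terror}), namely the inverse of the corresponding principal submatrix of $I+\Phi^tJ_m\Phi$. The Gaussian maximum entropy bound therefore gives
\begin{align}
\frac{N+\pi_{\ell,m}}{N}&=\exp\Big[\frac2nI(T_{\ell+1},\ldots,T_s;Y_m|T_1,\ldots,T_\ell)\Big]\geq\beta, \label{eqn:rest}\\
\frac{N+\pi_{\ell-1,m}}{N+\pi_{\ell,m}}&=\exp\Big[\frac2nI(T_\ell;Y_m|T_1,\ldots,T_{\ell-1})\Big]\geq1+a-c^t(I+B)^{-1}c. \label{eqn:one}
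\end{align}
Positive semidefiniteness gives $c=B^{1/2}z$ for some $z$ with $|z|^2\leq a$. Every eigenvalue of $I+B$ is at most $\beta$, so $c^t(I+B)^{-1}c\leq a(1-1/\beta)$. The right hand side of (\ref{eqn:one}) is thus at least $1+a/\beta$. Combining this with (\ref{eqn:rest}) yields
\begin{align*}
\pi_{\ell-1,m(\ell)}-\pi_{\ell,m(\ell)}\geq(N+\pi_{\ell,m(\ell)})\frac a\beta\geq N_{m(\ell)}\,\phi_\ell^tJ_{m(\ell)}\phi_\ell .
\end{align*}
By (\ref{eqn:epi}), $\pi_{\ell,m(\ell)}\geq\pi_{\ell,m(\ell+1)}$. The left hand sides therefore sum to at most $\pi_{0,m(1)}\leq P$, which proves (\ref{eqn:dual}).

\end{appendices}

\end{document}
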